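\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Uh}{U^2_{h(D)}}

\title[Scattering with Degenerate Dispersion]{A Short Proof of Scattering
for Cubic Flows with Degenerate Dispersion in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Tataru studied cubic dispersive equations in the plane whose radial
dispersion relation has vanishing curvature on a circle. They proved that
small $L^2$ data give global scattering solutions if the symbol of the
nonlinearity vanishes there to at least half the order of the curvature.

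We give a short proof of their theorem which uses no angular decomposition.
The bilinear estimate is reduced to an explicit one-dimensional integral,
and the one interaction that it does not control is shown to be
non-resonant. The solution is obtained in a subspace of the original
resolution space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{model}
\begin{cases}
\partial_t u-ih(D)u=A(D)\big(|P_{\le M}u|^2P_{\le M}u\big),\\
u(0)=u_0\in L^2(\R^2),
\end{cases}
\end{equation}
introduced by Fu and Tataru \cite{FT}. The symbol $h$ is real. For some
$\delta\in(0,1)$ it equals $\gamma(|\xi|)$ when $||\xi|-1|<\delta$, where
$\gamma$ is smooth and satisfies two conditions on $(1-\delta,1+\delta)$:
\begin{enumerate}
\item Transversality: $|\gamma'(r)|\sim1$.
\item Degeneracy: $|\gamma''(r)|\sim|r-1|^\beta$ for some integer
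$\beta\ge1$.
\end{enumerate}
The integer $M<-100$ satisfies $2^{M+4}<\delta$. The symbols of the smooth
cutoff $P_{\le M}$ and of $A(D)$ are supported in the annulus
$\Omega=\{||\xi|-1|\le2^{M+1}\}$. The null structure is the bound
\begin{equation}\label{null}
|A(\xi)|\lesssim\big||\xi|-1\big|^{\beta/2}.
\end{equation}

The model comes from gravity-capillary water waves. In infinite depth their
dispersion relation is $\sqrt{gr+\sigma r^3}$, which after rescaling is an
example with $\beta=1$. See \cite{DIPP} for global solutions of the full
water-wave system.

Write $N(u_1,u_2,u_3)=A(D)(P_{\le M}u_1\overline{P_{\le M}u_2}P_{\le M}u_3)$.
Since $P_{\le M}$ maps $L^2$ to $L^6$,
\begin{equation}\label{trivial}
\|N(u_1,u_2,u_3)\|_{L^2_x}\lesssim
\|u_1\|_{L^2_x}\|u_2\|_{L^2_x}\|u_3\|_{L^2_x}.
\end{equation}
This settles the local theory of strong solutions, that is, of continuous
$L^2$-valued solutions of the Duhamel equation. The global result is
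\cite[Theorem 2]{FT}. The space $X^0$ in it is recalled in
Section~\ref{spaces}.

\begin{theorem}[Global wellposedness for small data]\label{main}
There is $\e_0>0$ with the following property. If $\|u_0\|_{L^2}\le\e_0$,
then \eqref{model} has exactly one strong solution
$u\in C^0([0,\infty);L^2)$. It belongs to $X^0([0,\infty))$, and there is
$u_+\in L^2$ with $\|u_+\|_{L^2}\lesssim\|u_0\|_{L^2}$ and
\[
\lim_{t\to\infty}\|u(t)-e^{ith(D)}u_+\|_{L^2}=0.
\]
Any two such solutions satisfy
\[
\|u-v\|_{X^0([0,\infty))}+\|u-v\|_{L^\infty_tL^2_x}+\|u_+-v_+\|_{L^2}
\lesssim\|u_0-v_0\|_{L^2}.
\]
\end{theorem}

\begin{remark}
We prove the theorem with $X^0$ replaced by its subspace $\Uh$. The result
for negative times follows on replacing $(h,A)$ by $(-h,-A)$.
\end{remark}

The only earlier proof that we know is the one in \cite{FT}. From it we keep
the dyadic decomposition around the unit circle and the statements of the
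estimates \eqref{L4} and \eqref{bil}, both of which are proved below. The
argument is simplified in three places.

First, the bilinear estimate is obtained in \cite{FT} from a further radial
decomposition, an angular Whitney decomposition in two regimes, and a
geometric lemma on intersection curves. We use the lengths of the two
frequencies as coordinates instead. The estimate then becomes the integral
of the inverse square root of a monotone function.

Second, the nonlinear estimate in \cite{FT} has four cases. In the last of
them all three inputs are much closer to the circle than the output, and
another angular decomposition is used. We observe that this interaction is
non-resonant, because $|\gamma'|\sim1$. It is therefore controlled by
H\"older's inequality and a standard modulation bound. All other
interactions are covered by a single inequality.

Third, we estimate only piecewise free waves, measured in $\ell^p$ for one
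exponent $p>2$. This removes the need for the auxiliary space $Y^0$ of
\cite{FT}, for the duality theorem between $U^2$ and $V^2$, and for
logarithmic interpolation.

Beyond textbook harmonic analysis, we quote only the basic facts about $U^2$
in Proposition~\ref{facts}. Section~\ref{estimates} contains the linear and
bilinear estimates. They are combined in Section~\ref{nonlinearproof}, and
the theorem follows in Section~\ref{mainproof}.

\bigbreak
\noindent{\bf Notations:}
We write $S(t)=e^{ith(D)}$ and $\langle f,g\rangle=\int f\bar g\,dx$.
Implicit constants depend only on $\gamma$, the constant in \eqref{null},
and the fixed cutoff functions. The letter $\e$ denotes a sufficiently small
positive constant depending on $\gamma$. The letters $\lambda,\mu$, with or
without indices, denote powers of $2$ not exceeding $2^{M+1}$. We fix
\begin{equation}\label{exponents}
\theta=\frac1{\beta+2},\qquad
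\frac1p=\frac{1-\theta}2+\frac\theta4,\qquad
\frac1{p'}=1-\frac1p=\frac12+\frac\theta4 .
\end{equation}
Thus $1<p'<2<p<4<3p'$.

\section{Function Spaces}\label{spaces}

\begin{definition}
Let $T_1,\dots,T_K$ be disjoint intervals of the form $[a,b)$ with
$-\infty<a<b\le\infty$, and let $\phi_1,\dots,\phi_K\in L^2(\R^2)$. Set
\begin{equation}\label{step}
u(t)=\sum_n1_{T_n}(t)S(t)\phi_n,\qquad
[u]_q=\Big(\sum_n\|\phi_n\|_{L^2}^q\Big)^{1/q}.
\end{equation}
The representation is regarded as part of $u$. We call $u$ a \emph{step
wave} if all $T_n$ are bounded, and an \emph{atom} if $[u]_2=1$. The space
$\Uh$ consists of the sums $\sum_j\alpha_ju_j$ of atoms $u_j$ with
$\sum_j|\alpha_j|<\infty$. Its norm is the infimum of $\sum_j|\alpha_j|$
over all such expansions.
\end{definition}

The next statement is contained in \cite[Proposition 2.2 and Corollary
2.6]{HHK}. Its second part is the embedding of Koch and Tataru \cite{KT}.

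\begin{proposition}\label{facts}
{\rm(a)} $\Uh$ is a Banach space. Each $u$ in it satisfies
$\sup_t\|u(t)\|_{L^2}\le\|u\|_{\Uh}$, and $S(-t)u(t)$ converges in $L^2$ as
$t\to\infty$.

{\rm(b)} Let $1\le q<2$, and let $g:\R\to L^2$ be continuous and vanish for
$t\le0$. If the supremum below is finite, then $S(t)g(t)\in\Uh$ and
\[
\|S(t)g(t)\|_{\Uh}\le C_q\sup_{0\le t_0<\dots<t_K<\infty}
\Big(\sum_{n=1}^K\|g(t_n)-g(t_{n-1})\|_{L^2}^q\Big)^{1/q}.
\]
\end{proposition}

\begin{definition}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and
supported in $[-\frac34,\frac34]$. For $k<0$ let $P_{\le k}$ have symbol
$\chi(2^{-k}(|\xi|-1))$, and put $P_k=P_{\le k}-P_{\le k-1}$. Put also
$P_0=1-P_{\le-1}$. The space $X^0$ of \cite{FT} has the norm
\[
\|u\|_{X^0}=\Big(\sum_{k\le0}\|P_ku\|_{\Uh}^2\Big)^{1/2}.
\]
The $X^0([0,\infty))$ norm of a function is the $X^0$ norm of its extension
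by zero.
\end{definition}

An atom satisfies
$\|u\|_{X^0}^2\le\sum_{k,n}\|P_k\phi_n\|_{L^2}^2\lesssim1$. Hence, for all
$u\in\Uh$,
\begin{equation}\label{embedding}
\|u\|_{X^0}\lesssim\|u\|_{\Uh}.
\end{equation}
This is all we need to know about $X^0$. In the estimates we use sharp
cutoffs.

\begin{definition}[Dyadic decomposition around the unit circle]
Let $E_\lambda$ be the Fourier projection to
$\Omega_\lambda=\{\lambda/2<||\xi|-1|\le\lambda\}$. Then
$E=\sum_\lambda E_\lambda$ is the Fourier projection to $\Omega$.
\end{definition}

We will bound the Duhamel integral
\[
\mathcal IF(t)=1_{[0,\infty)}(t)\int_0^tS(t-s)F(s)\,ds
\]
by testing $F$ against step waves.

\begin{proposition}\label{duality}
Let $F\in L^\infty_tL^2_x$, and suppose that
$|\int\langle F,v\rangle\,dt|\le B[v]_p$ for every step wave $v$. Then
$\mathcal IF\in\Uh$ and $\|\mathcal IF\|_{\Uh}\lesssim B$.
\end{proposition}

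\begin{proof}
The function $g(t)=S(-t)\mathcal IF(t)$ is continuous and vanishes for
$t\le0$. If $0\le t_0<\dots<t_K<\infty$ and
$v=\sum_n1_{[t_{n-1},t_n)}(t)S(t)\phi_n$, then
\[
\Big|\sum_n\langle g(t_n)-g(t_{n-1}),\phi_n\rangle\Big|
=\Big|\int\langle F,v\rangle\,dt\Big|
\le B\Big(\sum_n\|\phi_n\|_{L^2}^p\Big)^{1/p}.
\]
As the $\phi_n$ are arbitrary,
$\sum_n\|g(t_n)-g(t_{n-1})\|_{L^2}^{p'}\le B^{p'}$. Now apply
Proposition~\ref{facts}(b) with $q=p'$.
\end{proof}

\section{Localized Linear and Bilinear Estimates}\label{estimates}

We need two Strichartz estimates. The first degenerates at the unit circle,
and the second does not.

\begin{proposition}\label{strichartz}
For $f\in L^2(\R^2)$,
\begin{align}
\|S(t)E_\lambda f\|_{L^4_{t,x}}&\lesssim\lambda^{-\beta/8}\|f\|_{L^2},
\label{L4}\\
\|S(t)Ef\|_{L^{3p'}_tL^6_x}&\lesssim\|f\|_{L^2}.\label{L6}
\end{align}
\end{proposition}

Both come from one dispersive bound.

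\begin{lemma}\label{dispersive}
For $t\ne0$,
\[
\|S(t)E_\lambda\|_{L^1\to L^\infty}\lesssim
\min\big\{\lambda^{-\beta/2}|t|^{-1},\ \lambda^{1/2}|t|^{-1/2}\big\}.
\]
\end{lemma}

\begin{proof}
We use two facts from \cite[Chapter VIII, \S1]{Stein}. The first is van der
Corput's lemma. Let $\varphi$ be real and smooth on an interval $R$, with
$|\varphi^{(j)}|\ge\kappa>0$, where either $j=2$, or $j=1$ and $\varphi'$ is
monotone. Then
\[
\Big|\int_Re^{i\varphi}w\,dr\Big|\lesssim
\kappa^{-1/j}\big(\|w\|_{L^\infty(R)}+\|w'\|_{L^1(R)}\big).
\]
The second is that the Bessel function $J_0$ satisfies, for all $z>0$,
\begin{equation}\label{bessel}
|J_0(z)|\lesssim z^{-1/2},\qquad
J_0(z)=\sqrt{2/(\pi z)}\,\cos(z-\pi/4)+O(z^{-1}).
\end{equation}

Let $R$ be one of the two intervals forming $\{\lambda/2<|r-1|\le\lambda\}$.
On $R$ the function $\gamma''$ has a fixed sign and size $\lambda^\beta$. It
suffices to bound the kernel
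\[
K(t,x)=\int_{\mathbb S^1}\int_Re^{i(t\gamma(r)+rx\cdot\omega)}r\,dr\,d\omega
=2\pi\int_Re^{it\gamma(r)}J_0(r|x|)\,r\,dr.
\]
Put $c=\frac12\inf|\gamma'|$.

\smallbreak\noindent{\bf Case 1. $|x|\le c|t|$.}
For each $\omega$ the $r$-derivative of the phase is monotone and has size
at least $c|t|$. Since also $|R|\le\lambda$, we get
$|K|\lesssim\min\{\lambda,|t|^{-1}\}$. This implies both bounds.

\smallbreak\noindent{\bf Case 2. $|x|>c|t|$.}
The first part of \eqref{bessel} gives $|K|\lesssim\lambda|t|^{-1/2}$. The
second part, with van der Corput's lemma for $j=2$, gives
\[
|K|\lesssim|t|^{-1/2}\sum_\pm
\Big|\int_Re^{i(t\gamma(r)\pm r|x|)}r^{1/2}dr\Big|+|t|^{-1}
\lesssim\lambda^{-\beta/2}|t|^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{strichartz}]
We recall the $TT^*$ argument. Let $\Pi$ be a Fourier projection with
$\|S(t)\Pi\|_{L^1\to L^\infty}\le B|t|^{-\sigma}$, and let
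$\frac1q=\sigma(\frac12-\frac1b)$ with $2<q,b<\infty$. Interpolation with
the $L^2$ bound gives
$\|S(t)\Pi\|_{L^{b'}\to L^b}\le B^{1-2/b}|t|^{-2/q}$. By the
Hardy--Littlewood--Sobolev inequality, $F\mapsto\int S(t-s)\Pi F(s)\,ds$
maps $L^{q'}_tL^{b'}_x$ to $L^q_tL^b_x$ with norm $O(B^{1-2/b})$. Therefore
\[
\|S(t)\Pi f\|_{L^q_tL^b_x}\lesssim B^{1/2-1/b}\|f\|_{L^2}.
\]
The choice $\Pi=E_\lambda$, $\sigma=1$, $q=b=4$ gives \eqref{L4}.

Next take the geometric mean of the two bounds in Lemma~\ref{dispersive},
with weights $\theta/2$ and $1-\theta/2$:
\[
\|S(t)E_\lambda\|_{L^1\to L^\infty}\lesssim
\lambda^{\frac12-\frac{(\beta+1)\theta}4}|t|^{-1/p'}
\le\lambda^{1/4}|t|^{-1/p'}.
\]
This is summable in $\lambda$. So we may take $\Pi=E$, $\sigma=1/p'$, $b=6$
and $q=3p'$, which gives \eqref{L6}.
\end{proof}

\begin{remark}
Estimate \eqref{L4} is \cite[Proposition 3]{FT}. Combining Bessel
asymptotics with van der Corput's lemma is the usual method for radial
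phases; see \cite{GPW,Melinand}.
\end{remark}

Apply \eqref{L4} and \eqref{L6} on each interval $T_n$, raise them to the
powers $4$ and $3p'$ respectively, and sum in $n$. Since
$[u]_{3p'}\le[u]_p$, we obtain the following.

\begin{corollary}\label{steplinear}
Every step wave $u$ satisfies
\[
\|E_\lambda u\|_{L^4_{t,x}}\lesssim\lambda^{-\beta/8}[u]_4,\qquad
\|Eu\|_{L^{3p'}_tL^6_x}\lesssim[u]_p.
\]
\end{corollary}

We also need the standard modulation bounds (compare \cite[Section 2]{HHK}),
which are elementary for step waves. Fix a Schwartz function $\psi$ on $\R$
with $\int\psi=1$ and with $\widehat\psi$ supported in $[-1,1]$. For $\nu>0$
set
\[
Q_\nu u=\int\nu\psi(\nu s)\,u^s\,ds,\qquad u^s(t)=S(s)u(t-s).
\]
The map $u\mapsto u^s$ multiplies the space-time Fourier transform by
$e^{-is(\tau-h(\xi))}$. So $Q_\nu$ is a bounded space-time multiplier whose
symbol vanishes for $|\tau-h(\xi)|>\nu$.

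\begin{lemma}\label{modulation}
Every step wave $u=Eu$ satisfies
\[
\|Q_\nu u\|_{L^{3p'}_tL^6_x}\lesssim[u]_p,\qquad
\|u-Q_\nu u\|_{L^p_tL^2_x}\lesssim\nu^{-1/p}[u]_p.
\]
\end{lemma}

\begin{proof}
The function $u^s$ is the step wave with the same $\phi_n$ as $u$ and with
intervals $T_n+s$. So the first bound follows from
Corollary~\ref{steplinear} and Minkowski's inequality. Moreover,
\[
u-u^s=\sum_n1_{T_n\setminus(T_n+s)}S(t)\phi_n
-\sum_n1_{(T_n+s)\setminus T_n}S(t)\phi_n.
\]
In each sum the sets are disjoint and have measure at most $|s|$. Hence
$\|u-u^s\|_{L^p_tL^2_x}\le2|s|^{1/p}[u]_p$. Integrating against
$\nu|\psi(\nu s)|\,ds$ gives the second bound.
\end{proof}

We turn to the bilinear estimate.

\begin{proposition}\label{bilinear}
If $\mu\le\lambda$, then
\begin{equation}\label{bil}
\|S(t)E_\mu f\cdot S(t)E_\lambda g\|_{L^2_{t,x}}\lesssim
\lambda^{-\beta/4}(\mu/\lambda)^{1/4}\|f\|_{L^2}\|g\|_{L^2}.
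\end{equation}
\end{proposition}

\begin{proof}
For $\mu>\e\lambda$ this follows from \eqref{L4}, so let $\mu\le\e\lambda$.
Put $R_1=[1-\mu,1+\mu]$, and let $R_2$ be one of the two intervals forming
$\{\lambda/2<|s-1|\le\lambda\}$. We may assume that $f=E_\mu f$, and that
$\widehat g(\eta)$ vanishes unless $|\eta|\in R_2$. Since $\gamma''$ has a
fixed sign on each side of $1$, we have
$|\gamma'(r)-\gamma'(1)|\sim|r-1|^{\beta+1}$. As $\e$ is small, this gives
\begin{equation}\label{separation}
|\gamma'(r)-\gamma'(s)|\gtrsim\lambda^{\beta+1},\qquad
|r-s|\gtrsim\lambda\qquad(r\in R_1,\ s\in R_2).
\end{equation}

Let $\Psi(\xi,\eta)=(h(\xi)+h(\eta),\xi+\eta)$. Up to a constant, the
space-time Fourier transform of the product in \eqref{bil} is the image
under $\Psi$ of the measure $\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta$.
We will show that the image of Lebesgue measure on
$\{|\xi|\in R_1,\ |\eta|\in R_2\}$ has a density $m(\tau,\zeta)$ with
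\begin{equation}\label{density}
m\lesssim(\mu/\lambda^{\beta+1})^{1/2}.
\end{equation}
For every test function $G$, the Cauchy--Schwarz inequality then gives
\[
\Big|\iint G(\Psi(\xi,\eta))\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta\Big|
\lesssim\|m\|_{L^\infty}^{1/2}\|G\|_{L^2}\|f\|_{L^2}\|g\|_{L^2},
\]
and \eqref{bil} follows by Plancherel's theorem.

Fix $\zeta=\xi+\eta\ne0$ and put
\[
r=|\xi|,\quad s=|\zeta-\xi|,\quad
a_+=(r+s)^2-|\zeta|^2,\quad a_-=|\zeta|^2-(r-s)^2.
\]
On each side of the line $\R\zeta$, the pair $(r,s)$ is a system of
coordinates for $\xi$, and it ranges over $\{r,s,a_+,a_->0\}$. If $\alpha$
is the angle between $\xi$ and $\zeta-\xi$, then
$a_\pm=2rs(1\mp\cos\alpha)$ and
\[
dr\,ds=\sin\alpha\,d\xi=\frac{\sqrt{a_+a_-}}{2rs}\,d\xi.
\]
Now replace the variable $s$ by $\tau=\gamma(r)+\gamma(s)$. Since $\gamma$
is strictly monotone, for fixed $\tau$ this equation defines $s=s(r)\in R_2$
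on a subinterval $R_\tau$ of $R_1$, possibly empty. Using
$a_++a_-=4rs\sim1$, we find
\begin{equation}\label{formula}
m(\tau,\zeta)=\int_{R_\tau\cap\{a_+,a_->0\}}
\frac{4rs\,dr}{|\gamma'(s)|\sqrt{a_+a_-}}
\lesssim\sum_\pm\int_{R_\tau\cap\{a_\pm>0\}}\frac{dr}{\sqrt{a_\pm}}.
\end{equation}
On $R_\tau$ we have $s'=-\gamma'(r)/\gamma'(s)<0$. By \eqref{separation},
\[
\Big|\frac{da_+}{dr}\Big|=2(r+s)|1+s'|\gtrsim\lambda^{\beta+1},\qquad
\Big|\frac{da_-}{dr}\Big|=2|r-s|(1-s')\gtrsim\lambda\ge\lambda^{\beta+1}.
\]
Thus each $a_\pm$ is monotone on $R_\tau$. The set where it is positive is
an interval of length at most $2\mu$. On that interval
$a_\pm\gtrsim\lambda^{\beta+1}y$, where $y$ is the distance to the endpoint
at which $a_\pm$ is smaller. The right side of \eqref{formula} is therefore
$\lesssim\int_0^{2\mu}(\lambda^{\beta+1}y)^{-1/2}dy$, which proves
\eqref{density}.
\end{proof}

\begin{remark}
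Estimate \eqref{bil} is due to Fu and Tataru \cite[Proposition 5]{FT}. The
reduction to a convolution of surface measures is classical, and they use it
too, following \cite{Bourgain}. The Jacobian above is the familiar formula
for the convolution of two circles; see \cite[Section 3]{BV} and the
references there.
\end{remark}

By giving up half of the gain in \eqref{bil}, we can pass to step waves
measured in $\ell^p$. This is the reason for the choice \eqref{exponents}.
The idea of interpolating with a Strichartz bound in order to go beyond
$U^2$ is taken from \cite{HHK}. Bilinear estimates for atoms with exponents
larger than $2$ appear in \cite{Candy,CH}.

\begin{corollary}\label{stepbilinear}
If $\mu\le\lambda$, and $u=E_\mu u$ and $v=E_\lambda v$ are step waves, then
\[
\|uv\|_{L^2_{t,x}}\lesssim\lambda^{-\beta/4}(\mu/\lambda)^{1/8}[u]_p[v]_p.
\]
\end{corollary}

\begin{proof}
Assume $[u]_p=[v]_p=1$, and discard the steps that vanish. For $q=2,4$
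define $u^{(q)}$ by replacing $\phi_n$ in \eqref{step} with
$\|\phi_n\|_{L^2}^{p/q-1}\phi_n$. Then $[u^{(q)}]_q=1$, and
$|u|=|u^{(2)}|^{1-\theta}|u^{(4)}|^\theta$ pointwise by \eqref{exponents}.
Define $v^{(q)}$ in the same way. We have
\[
\|u^{(2)}v^{(2)}\|_{L^2_{t,x}}\lesssim\lambda^{-\beta/4}(\mu/\lambda)^{1/4},
\qquad
\|u^{(4)}v^{(4)}\|_{L^2_{t,x}}\lesssim
\lambda^{-\beta/4}(\mu/\lambda)^{-\beta/8}.
\]
The first bound follows by summing the square of \eqref{bil} over all pairs
of steps, and the second follows from Corollary~\ref{steplinear}. H\"older's
inequality concludes the proof, since
$\frac{1-\theta}4-\frac{\beta\theta}8=\frac18$.
\end{proof}

These bounds yield the trilinear estimate on which the theorem rests.

\begin{proposition}\label{nonlinear}
For $u_1,u_2,u_3\in\Uh$,
\[
\|\mathcal IN(u_1,u_2,u_3)\|_{\Uh}\lesssim
\|u_1\|_{\Uh}\|u_2\|_{\Uh}\|u_3\|_{\Uh}.
\]
\end{proposition}

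\section{Proof of Proposition \ref{nonlinear}}\label{nonlinearproof}

By Proposition~\ref{duality}, we must bound
$\int\langle N(u_1,u_2,u_3),u_4\rangle\,dt$ for a step wave $u_4$ with
$[u_4]_p\le1$. Atomic expansions converge in $L^\infty_tL^2_x$, so by
\eqref{trivial} we may assume that $u_1,u_2,u_3$ are atoms. We cut them off
to a bounded interval containing the time support of $u_4$. They become step
waves with $[u_j]_p\le[u_j]_2\le1$. Finally we absorb $P_{\le M}$ into
$u_1,u_2,u_3$ and replace $u_4$ by $Eu_4$.

Write $A^*$ for the adjoint of $A(D)$, and
\[
\Lambda(v_1,v_2,v_3,v_4)=\iint v_1\overline{v_2}v_3\overline{v_4}\,dx\,dt.
\]
It remains to show that
\begin{equation}\label{goal}
|\Lambda(u_1,u_2,u_3,A^*u_4)|\lesssim1
\end{equation}
for all step waves with $u_j=Eu_j$ and $[u_j]_p\le1$. The series
$\sum_\lambda E_\lambda u_j$ converge in $L^\infty_tL^2_x$, so we may also
assume that they are finite.

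Let $c_\lambda=\max_j[E_\lambda u_j]_p\le1$. Since $p\ge2$, orthogonality
gives $\sum_\lambda\|E_\lambda\phi\|_{L^2}^p\le\|\phi\|_{L^2}^p$. From this
and \eqref{null},
\begin{equation}\label{envelope}
\sum_\lambda c_\lambda^4\le\sum_\lambda c_\lambda^p\le4,\qquad
[E_\lambda A^*u_4]_p\lesssim\lambda^{\beta/2}c_\lambda.
\end{equation}
We split
\[
\Lambda(u_1,u_2,u_3,A^*u_4)=\sum_{\lambda_1,\dots,\lambda_4}
\Lambda(E_{\lambda_1}u_1,E_{\lambda_2}u_2,E_{\lambda_3}u_3,
E_{\lambda_4}A^*u_4)=I_1+I_2,
\]
where $I_1$ collects the terms with
$\max\{\lambda_1,\lambda_2,\lambda_3\}>\e\lambda_4$, and $I_2$ the others.

\medbreak\noindent{\bf Estimate of $I_1$.}
Let $\mu_1\le\mu_2\le\mu_3\le\mu_4$ be the numbers $\lambda_j$ in increasing
order. At least two of them exceed $\e\lambda_4$, so
$\lambda_4\lesssim\mu_3$. Pair the factor at scale $\mu_1$ with the one at
scale $\mu_3$, and the factor at scale $\mu_2$ with the one at scale
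$\mu_4$. Complex conjugates do not affect the $L^2$ norms of these products.
By the Cauchy--Schwarz inequality, Corollary~\ref{stepbilinear} and
\eqref{envelope}, the corresponding term is at most a constant times
\[
\mu_3^{\beta/2}(\mu_3\mu_4)^{-\beta/4}
\Big(\frac{\mu_1\mu_2}{\mu_3\mu_4}\Big)^{1/8}\prod_{j=1}^4c_{\mu_j}
\le\prod_{j=1}^4\Big(\frac{\mu_j}{\mu_4}\Big)^{1/8}c_{\mu_j}.
\]
Here we used $(\mu_3/\mu_4)^{\beta/4}\le(\mu_3/\mu_4)^{1/4}$. We group the
terms according to the value $\lambda$ of $\mu_4$. Young's inequality for
sequences and \eqref{envelope} give
\[
|I_1|\lesssim\sum_\lambda
\Big(\sum_{\mu\le\lambda}(\mu/\lambda)^{1/8}c_\mu\Big)^4
\lesssim\sum_\lambda c_\lambda^4\lesssim1.
\]

\medbreak\noindent{\bf Estimate of $I_2$.}
The terms with $\lambda_4=\lambda$ add up to $\Lambda(v_1,v_2,v_3,v_4)$,
where
\[
v_j=\sum_{\mu\le\e\lambda}E_\mu u_j\quad(j=1,2,3),\qquad
v_4=E_\lambda A^*u_4.
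\]
These are step waves with $[v_j]_p\le1$ for $j\le3$, and
$[v_4]_p\lesssim\lambda^{\beta/2}$.

Let $Q=Q_{\e\lambda}$. Each $Qv_j$ lies in $L^2(\R^3)$ and has compactly
supported space-time Fourier transform. Since $|\gamma'|\sim1$, the time
frequencies $\tau_j$ in these supports satisfy
\[
|\tau_j-\gamma(1)|\le C\e\lambda\quad(j=1,2,3),\qquad
|\tau_4-\gamma(1)|\ge(c-\e)\lambda,
\]
with $C=1+\sup|\gamma'|$ and $c=\frac12\inf|\gamma'|$. For small $\e$ this
rules out $\tau_1-\tau_2+\tau_3=\tau_4$. Hence
\[
\Lambda(Qv_1,Qv_2,Qv_3,Qv_4)=0.
\]
By telescoping, $\Lambda(v_1,v_2,v_3,v_4)$ is therefore a sum of four terms.
Each has one entry $v_j-Qv_j$, and its other entries are of the form $v_i$
or $Qv_i$. We place the former in $L^p_tL^2_x$ and the other three in
$L^{3p'}_tL^6_x$. H\"older's inequality, Corollary~\ref{steplinear} and
Lemma~\ref{modulation} give
\[
|\Lambda(v_1,v_2,v_3,v_4)|\lesssim\lambda^{-1/p}\prod_{j=1}^4[v_j]_p
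\lesssim\lambda^{\beta/2-1/p}.
\]
Since $\beta/2\ge1/2>1/p$, this is summable in $\lambda$. Thus
$|I_2|\lesssim1$, and \eqref{goal} is proved.\qed

\begin{remark}
The quantity $|\Lambda|$ is unchanged if we exchange $v_2$ with $v_4$, or
the pair $(v_1,v_3)$ with $(v_2,v_4)$. Also, $\overline A$ satisfies the
same hypotheses as $A$. So \eqref{goal} holds with $A(D)$ or $A^*$ in any of
the four positions. This covers the variants of \eqref{model} mentioned in
\cite{FT}, in which $A(D)$ acts on one of the inputs.
\end{remark}

\section{Proof of the Main Theorem}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ consist of the functions in $\Uh$ that vanish for $t<0$ and are
continuous on $[0,\infty)$. By Proposition~\ref{facts}(a), it is a closed
subspace of $\Uh$. Set
\[
\Phi(u)=1_{[0,\infty)}(t)S(t)u_0+\mathcal IN(u,u,u).
\]
The first term is $\|u_0\|_{L^2}$ times an atom. By
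Proposition~\ref{nonlinear}, $\Phi$ maps $Z$ to itself. For $u,v$ in the
closed ball of radius $2\e_0$ in $Z$, the same proposition gives
\[
\|\Phi(u)\|_Z\le\e_0+C\e_0^3,\qquad
\|\Phi(u)-\Phi(v)\|_Z\le C\e_0^2\|u-v\|_Z.
\]
Choose $\e_0$ so that $C\e_0^2\le\frac12$. Then $\Phi$ is a contraction of
this ball, and its fixed point is a global strong solution of \eqref{model}.
The solutions with data $u_0$ and $v_0$ satisfy
$\|u-v\|_Z\le\|u_0-v_0\|_{L^2}+\frac12\|u-v\|_Z$, that is,
\begin{equation}\label{lipschitz}
\|u-v\|_{\Uh}\le2\|u_0-v_0\|_{L^2}.
\end{equation}
By \eqref{embedding} and Proposition~\ref{facts}(a), the solutions lie in
$X^0([0,\infty))$ and obey the stated Lipschitz bounds in $X^0([0,\infty))$
and $L^\infty_tL^2_x$.

By Proposition~\ref{facts}(a) again, the limit
$u_+=\lim_{t\to\infty}S(-t)u(t)$ exists in $L^2$. Since $S(t)$ is unitary,
this is the scattering statement. From \eqref{lipschitz} we get
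$\|u_+-v_+\|_{L^2}\le2\|u_0-v_0\|_{L^2}$, and the choice $v_0=0$ gives
$\|u_+\|_{L^2}\le2\|u_0\|_{L^2}$.

Finally, let $u$ and $v$ be any two strong solutions with the same data. On
a compact interval $[0,T]$ their $L^2$ norms are bounded by some $B$, so
\eqref{trivial} gives
\[
\|u(t)-v(t)\|_{L^2}\lesssim B^2\int_0^t\|u(s)-v(s)\|_{L^2}\,ds
\qquad(0\le t\le T).
\]
By Gronwall's inequality, $u=v$.
\end{proof}

\end{document}
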